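\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title{A Viscosity Approach to the Theorems of Lyusternik--Fet and Serre\\ in Sub-Riemannian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

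\begin{abstract}
We prove that every compact sub-Riemannian manifold of step two carries a closed normal geodesic, and that any two of its points are joined by normal geodesics of arbitrarily large length. For simply connected manifolds, the first statement was known in the contact case. Both results extend to medium-fat distributions. They also hold for all distributions of rank two and step three, where the geodesics that we obtain are smooth but may be strictly abnormal. Singular curves are allowed and no genericity is assumed. The proof uses a viscous approximation of the energy, an entropy condition and a bound on the Morse index.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General Framework}

When an energy $E_0$ does not satisfy the Palais--Smale condition, its min-max values need not be critical. Michelat and Rivi\`ere \cite{MR} treat this difficulty, for the length of closed curves in a Riemannian manifold, by a viscosity method. They replace $E_0$ by better energies $E_\sigma$ which depend monotonically on a parameter $\sigma$. The min-max value $\beta(\sigma)$ is then monotone too. Following Struwe \cite{St}, they deduce that for suitable $\sigma_n\to0$ there are critical points whose viscous energy is at most $1/\log\frac1{\sigma_n}$. This is the \emph{entropy condition}. They prove that these critical points converge without loss of length, and that the Morse index is lower semi-continuous along the sequence.

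We apply this scheme to a problem with a constraint. The energy $E_0$ is infinite on the curves which are not tangent to a given distribution, and the viscosity allows the forbidden directions at a cost $\sigma^{-2}$. What can blow up as $\sigma\to0$ is the Lagrange multiplier of the constraint. We control it by using the entropy condition together with the index, and the index plays the part which belongs to a conservation law in \cite{MR}.

\subsection{Construction of Sub-Riemannian Geodesics}

Every compact Riemannian manifold has a closed geodesic. This was proved by Birkhoff for spheres (see \cite{Bi} for $S^2$) and by Lyusternik and Fet \cite{LF} in general. Serre \cite{Se} proved that any two points are joined by infinitely many geodesics.

The topological side of these theorems survives in sub-Riemannian geometry, because the spaces of horizontal curves have the homotopy type of the usual path and loop spaces (\cite{Sa}, \cite{Ge}, \cite{LM}). The analytic side does not. These spaces are singular at the abnormal curves, and the injectivity radius is zero. If the manifold is not simply connected, one can still minimise the length in a free homotopy class. As for min-max constructions, the results known to us are the following.
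\begin{itemize}
\item Lerario and Mondino \cite{LM} proved the Lyusternik--Fet theorem for contact distributions, which have no non-constant singular curve.
\item Boarotto and Lerario \cite{BL} proved Serre's theorem for two points which are not joined by a singular curve.
\item Agrachev, Boarotto and Lerario \cite{ABL} proved a min-max principle with fixed end-points for generic structures of rank at least three, by showing that their singular curves have no effect on the topology of sublevel sets.
\end{itemize}

Let $M^d$ be a closed connected manifold, with $d\geq2$, and let $f_1,\dots,f_m$ be smooth vector fields whose iterated brackets span $TM$. For $u\in\R^m$ we write $f_u=\sum u_if_i$. We set
\[
\D_x=\{f_u(x):u\in\R^m\},\qquad |v|_0=\inf\{|u|:f_u(x)=v\}\in[0,\infty]\quad(v\in T_xM).
\]
Every smooth metric on a bracket-generating distribution arises in this way. We denote by $\D^2_x$ (resp.\ $\D^3_x$) the span at $x$ of the brackets of length at most two (resp.\ three). A \emph{geodesic} is a horizontal curve of constant positive speed whose sufficiently short arcs minimise the length. It is \emph{closed} if it is defined on $\R/\Z$. It is \emph{normal} if it is the projection of an orbit of the Hamiltonian
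\[
H_0(p)=\frac12\sum_{i=1}^mp(f_i)^2,\qquad p\in T^*M.
\]
We consider three hypotheses.
\begin{itemize}
\item[(A)] \emph{Step two}: $\D_x^2=T_xM$ for all $x$. The rank of $\D$ may vary.
\item[(B)] \emph{Medium-fat} (\cite{AS2}): $\D$ has constant rank, and whenever $f_u(x)\neq0$, the space $T_xM$ is spanned by $\D^2_x$ and the vectors $[f_u,[f_i,f_j]](x)$.
\item[(C)] \emph{Rank two and step three}: $\D$ has constant rank two and $\D^3_x=T_xM$ for all $x$.
\end{itemize}

\begin{theorem}\label{main}
Assume \emph{(A)}, \emph{(B)} or \emph{(C)}.
\begin{enumerate}
\item There is a smooth closed geodesic in $M$.
\item Any two points of $M$, distinct or not, are joined by smooth geodesics of arbitrarily large length.
\end{enumerate}
Under \emph{(A)} or \emph{(B)} these geodesics can be taken normal, and the closed one is the projection of a periodic orbit of $H_0$.
\end{theorem}

Hypothesis (A) covers, for instance, the even-contact structures, which have a singular curve through every point. Hypothesis (C) covers the Martinet, Engel and $(2,3,5)$ distributions. Together they cover all equiregular structures in dimension at most four.

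Theorem \ref{main} comes from a min-max principle. Fix vector fields $Y_1,\dots,Y_q$ which span $TM$, and put $|p|^2=\sum p(Y_j)^2$. For $0<\sigma\leq1$, the function
\[
H_\sigma(p)=H_0(p)+\frac{\sigma^2}{2}|p|^2
\]
is the Hamiltonian of a Riemannian metric $g_\sigma$, whose norm we denote by $|\cdot|_\sigma$. Let $\X$ be either the loop space $W^{1,2}(\R/\Z,M)$, or the space of $W^{1,2}$ paths $[0,1]\to M$ with two given end-points. For $0\leq\sigma\leq1$ and $\alpha\in H_k(\X;\Z)\setminus\{0\}$, we define
\[
E_\sigma(\gamma)=\frac12\int_0^1|\dot\gamma|_\sigma^2\,dt,\qquad \beta(\sigma)=\inf_{A}\sup_{\gamma\in A}E_\sigma(\gamma),
\]
where $A$ runs over the supports of the cycles which represent $\alpha$. Thus $\beta(0)$ is the min-max value over cycles of horizontal curves. We call $\alpha$ \emph{admissible} if $\beta(1)>0$. The Morse index of a critical point $\gamma$ of $E_\sigma$ in $\X$ is denoted by $\Ind(\gamma)$.

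\begin{theorem}\label{minmax}
Let $\alpha\in H_k(\X;\Z)$ be admissible. Then $0<\beta(0)<\infty$, and $\beta(\sigma)\to\beta(0)$ as $\sigma\to0$. There are positive numbers $\sigma_n\to0$ and critical points $\gamma_n$ of $E_{\sigma_n}$, with covectors $p_n=g_{\sigma_n}(\dot\gamma_n,\cdot)$, such that
\begin{equation}\label{adapted}
E_{\sigma_n}(\gamma_n)=\beta(\sigma_n),\qquad \Ind(\gamma_n)\leq k,\qquad \sigma_n^2\int_0^1|p_n|^2dt\leq\frac1{\log\frac1{\sigma_n}}.
\end{equation}
If \emph{(A)}, \emph{(B)} or \emph{(C)} holds, a subsequence of $\{\gamma_n\}$ converges strongly in $W^{1,2}$ to a smooth geodesic $\gamma\in\X$ with $E_0(\gamma)=\beta(0)$. Under \emph{(A)} or \emph{(B)}, the subsequence can be chosen so that $p_n$ converges smoothly to an orbit of $H_0$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{minmax}]
Theorem \ref{minmax} combines Proposition \ref{values} with Theorems \ref{selection} and \ref{limit}. Theorem \ref{main} follows when we apply it to the classes of Proposition \ref{classes}.
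\end{proof}

Several of our tools are borrowed. Riemannian penalty metrics are standard in the subject (see \cite{Mo2}). Agrachev and Sarychev \cite{AS1,AS2} showed that a finite index forces the Goh condition, and deduced that length minimisers are normal under (A) and (B). We use their form of the second variation. Conditions of this type also give regularity of the distance \cite{AL}, and an index condition has recently been applied to the topology of small balls \cite{RR}. The use of an index bound to recover compactness for approximate critical points appears, for magnetic geodesics, in \cite{BT}. Our way of combining the monotonicity argument with the index is close to the differentiation of widths in \cite{MNS}.

The main new steps are an estimate which is uniform in $\sigma$ (Proposition \ref{goh}), and the test fields of Section \ref{seclimit}, which are built from the approximate critical points themselves. They show that a loss of energy through oscillations would make the index unbounded.

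In case (C), the singular curves cannot be deformed away as they are in \cite{ABL}, because they may be the answer.

\begin{prop}\label{counter}
On the torus $T^3$ there are a structure satisfying \emph{(C)} and an admissible class of loops for which the geodesic of Theorem \ref{minmax} is not normal, and $\max|p_n|\to\infty$.
\end{prop}

We do not settle the Lyusternik--Fet problem for an arbitrary bracket-generating distribution. In that generality, Theorem \ref{limit} only shows that the limit is a normal geodesic or a Goh curve, and this curve might be constant.

\section{Analytic and Geometric Preliminaries}

Our convention for brackets is $[V,W]=VW-WV$. If $u$ depends on time, $f_{u(t)}$ is a vector field on $M$ for each $t$, and brackets are taken at fixed $t$.

\begin{defi}
Let $\dot\gamma=f_u(\gamma)$ with $u\in L^\infty([0,1],\R^m)$. We call $\gamma$ a \emph{Goh curve} if there is a nowhere vanishing Lipschitz covector $\lambda$ along $\gamma$ which annihilates $\D^2$ and satisfies
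\begin{equation}\label{adjoint}
\frac{d}{dt}\lambda(V)=\lambda([f_u,V])\quad\text{a.e., for every smooth vector field }V.
\end{equation}
\end{defi}

We use two results on local minimality. First, the projection of an orbit of $H_0$ on which $H_0>0$ is a geodesic of speed $\sqrt{2H_0}$ (\cite[Chapter 4]{ABB}). The second result concerns the so-called regular abnormal extremals.

\begin{theorem}[Liu--Sussmann \cite{LS}]\label{liusussmann}
Assume that $\D$ has constant rank two. Let $\gamma$ be a smooth Goh curve of constant positive speed, with a smooth covector $\lambda$ which does not annihilate $\D^3$ at any time. Then $\gamma$ is a geodesic.
\end{theorem}

We also need to join nearby points in a continuous way. Statements of this kind go back to \cite{Sa}. We give a proof which allows the rank to vary.

\begin{lemma}\label{connect}
For every $\eps>0$ there is a continuous map $(x,x')\mapsto u_{x,x'}\in L^2([0,1],\R^m)$, defined on a neighbourhood of the diagonal of $M\times M$, such that $|u_{x,x'}|\leq\eps$ a.e.\ and the control $u_{x,x'}$ steers $x$ to $x'$.
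\end{lemma}

\begin{proof}
Let $\eta=\eps/(2d+4)$. The proof of the Rashevskii--Chow theorem (\cite[Chapter 3]{ABB}) gives, for each $x$, indices $i_1,\dots,i_d$ and a point $s\in\R^d$ with $\sum|s_l|<\eta$, such that
\[
t\longmapsto\psi_t(x)=e^{t_df_{i_d}}\circ\dots\circ e^{t_1f_{i_1}}(x)
\]
has rank $d$ at $t=s$. The same data serve near $x$. Choose an open cover $U_1,\dots,U_N$ of multiplicity at most $d+1$, with data $(\psi^j,s^j)$ valid on $U_j$. Choose smooth functions $\chi_j:M\to[0,1]$, supported in $U_j$, such that the sets $\{\chi_j=1\}$ cover $M$. For $t=(t^1,\dots,t^N)\in(\R^d)^N$, put
\[
\Theta(x,t)=\theta_N\circ\dots\circ\theta_1(x),\qquad \theta_j=\big(\psi^j_{\chi_j(x)s^j}\big)^{-1}\circ\psi^j_{\chi_j(x)s^j+t^j}.
\]
Then $\Theta(x,0)=x$, and $\partial_t\Theta(x,0)$ is onto for every $x$. We restrict $t$ to the orthogonal complement of the kernel of this map and apply the inverse function theorem. This gives a smooth function $t(x,x')$ near the diagonal, with $t(x,x)=0$ and $\Theta(x,t(x,x'))=x'$.

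Hence $x'$ is reached from $x$ by following a fixed list of $2dN$ of the fields $f_i$ for times $\tau_l(x,x')$ which are continuous. Near the diagonal, $\sum|\tau_l|\leq(2d+3)\eta$. We run the $l$-th piece on a subinterval of $[0,1]$ of length proportional to $|\tau_l|+\eta/(2dN)$. The resulting control depends continuously on $(x,x')$ in $L^2$, and it is bounded by $(2d+4)\eta$.
\end{proof}

\section{First Variation of the Viscous Energy}\label{secfirst}

In this section and the next two, $0<\sigma\leq1$ and $\gamma:[0,1]\to M$ is a geodesic of $g_\sigma$. We assume that $E_\sigma(\gamma)\leq\bar E$, and that its Morse index with fixed end-points is at most $k$. The latter holds for any critical point in $\X$ with $\Ind(\gamma)\leq k$. Constants denoted by $C$ depend only on $\bar E$, $k$ and the fields $f_i,Y_j$. In particular, they do not depend on $\sigma$.

The norm of $g_\sigma$ is given by
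\begin{equation}\label{norm}
|v|_\sigma^2=\min\Big\{|u|^2+|w|^2:v=f_u+\sigma\sum_jw_jY_j\Big\}.
\end{equation}
If $p=g_\sigma(v,\cdot)$, the minimum is attained at $u_i=p(f_i)$, $w_j=\sigma p(Y_j)$. Along $\gamma$ we set
\[
p=g_\sigma(\dot\gamma,\cdot),\qquad u_i=p(f_i),\qquad \Lambda=\max_{[0,1]}|p|,\qquad Z_t=\sigma^2\sum_jp(t)(Y_j)\,Y_j,\qquad F_t=f_{u(t)}+Z_t.
\]
For each $t$, both $Z_t$ and $F_t$ are vector fields on $M$.

\begin{lemma}\label{first}
We have $\dot\gamma=F_t(\gamma)$, and for every smooth vector field $V$,
\begin{equation}\label{hamilton}
\frac{d}{dt}p(V)=p([F_t,V]).
\end{equation}
Moreover,
\begin{gather}
|u|^2+\sigma^2|p|^2=2E_\sigma(\gamma),\qquad -\sigma\,\partial_\sigma E_\sigma(\gamma)=\sigma^2\int_0^1|p|^2dt,\label{energy}\\
\norm{F_t}_{C^3}\leq C,\qquad \norm{Z_t}_{C^3}\leq C\sigma,\qquad \sigma\Lambda\leq C,\qquad \min_{[0,1]}|p|\geq\Lambda/C.\label{bounds}
\end{gather}
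\end{lemma}

\begin{proof}
The first two equations are Hamilton's equations for $H_\sigma$, and the first identity in \eqref{energy} is the conservation of $H_\sigma$. The second identity follows from $\partial_\sigma g_\sigma=-g_\sigma(\partial_\sigma g_\sigma^{-1})g_\sigma$. By \eqref{energy}, $|u|$ and $\sigma|p|$ are bounded, which gives the first three estimates in \eqref{bounds}. Finally, \eqref{hamilton} with $V=Y_j$ gives $|\frac d{dt}|p|^2|\leq C|p|^2$, and the last estimate follows from Gronwall's lemma.
\end{proof}

\section{Second Variation of the Viscous Energy}

For $a,b\in\R^m$ and $y\in C_c^\infty((0,1),\R^m)$, we define
\begin{equation}\label{defQ}
\Omega_t(a,b)=p(t)([f_a,f_b]),\qquad Q(y)=\int_0^1\Big(|\dot y|^2-\Omega_t(y,\dot y)+p\big([f_y,[F_t,f_y]]\big)\Big)dt.
\end{equation}
Up to a non-local term, $Q$ is the second variation obtained by adding $\dot y$ to the horizontal control. The computation is the classical Goh transformation (see \cite{AS1}). We give it in full because the constants must not depend on $\sigma$.

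\begin{prop}\label{second}
There is a constant $C_0$, depending only on $\bar E$ and the fields, with the following property. Every subspace $S\subset C_c^\infty((0,1),\R^m)$ of dimension $k+d+1$ contains some $y\neq0$ such that
\[
Q(y)+C_0\Lambda\norm{y}_{L^1}^2\geq0.
\]
\end{prop}

\begin{proof}
\textbf{Step 1}: the Hessian in the space of controls.

Let $x_0=\gamma(0)$. For a smooth control $c:[0,1]\to\R^{m+q}$ of the family $(f_1,\dots,f_m,\sigma Y_1,\dots,\sigma Y_q)$, let $\gamma_c$ be its trajectory from $x_0$, and put $\mathcal J(c)=\frac12\norm{c}_{L^2}^2$. By \eqref{norm}, $\mathcal J(c)\geq E_\sigma(\gamma_c)$. Equality holds at the control $\bar c=(u,\sigma p(Y_1),\dots,\sigma p(Y_q))$ of $\gamma$.

Let $P_t$ be the flow of $F_t$. For every vector field $V$ we have $\frac d{dt}P_t^*V=P_t^*[F_t,V]$, and \eqref{hamilton} means that $p(t)(V)=p(0)(P_t^*V)$. Given a control $v$, let $V_t$ be the combination of the $m+q$ fields with coefficients $v(t)$, and let $A_t=P_t^*V_t$. Then $\gamma_{\bar c+\eps v}(t)=P_t(z(t))$, where $\dot z=\eps A_t(z)$ and $z(0)=x_0$.

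Choose a function $\phi$ with $d\phi(x_0)=p(0)$, and put $\Phi(c)=\phi(P_1^{-1}\gamma_c(1))$. Integrating twice the equation of $z$, we find
\[
\Phi(\bar c+\eps v)=\phi(x_0)+\eps\int_0^1A_t\phi\,(x_0)\,dt+\eps^2\iint_{s<t}A_sA_t\phi\,(x_0)\,ds\,dt+O(\eps^3).
\]
The term of order one is $\eps\scal{\bar c}{v}_{L^2}$, so $\bar c$ is a critical point of $\mathcal J-\Phi$.

The differential of the end-point map $c\mapsto\gamma_c(1)$ at $\bar c$ is onto, because the $m+q$ fields span $TM$. Its kernel $K$ is defined by $\bar A(x_0)=0$, where $\bar A=\int_0^1A_t\,dt$. The function $\Phi$ is constant on the fibre through $\bar c$, and
\[
2\iint_{s<t}A_sA_t=\bar A\bar A+\iint_{s<t}[A_s,A_t].
\]
Therefore the Hessian of $\mathcal J$ on this fibre is
\[
\mathcal H(v)=\norm{v}_{L^2}^2-\iint_{s<t}p(0)\big([A_s,A_t]\big)\,ds\,dt,\qquad v\in K.
\]
Here we may work in any finite-dimensional affine space of smooth controls through $\bar c$ on which the end-point map is a submersion at $\bar c$, so that all maps are smooth.

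On the fibre, the non-negative function $\mathcal J(c)-E_\sigma(\gamma_c)$ vanishes at $\bar c$. Hence $\mathcal H$ is at least the pull-back of the Hessian of $E_\sigma$ with fixed end-points. It follows that $\mathcal H$ is not negative definite on any subspace of $K$ of dimension $k+1$.

\textbf{Step 2}: integration by parts.

Take $v=(\dot y,0)$, and put
\[
B_t=P_t^*f_{y(t)},\qquad R_t=P_t^*[F_t,f_{y(t)}],\qquad \bar R_t=\int_0^tR_s\,ds.
\]
Then $A_t=\dot B_t-R_t$ and $B_0=B_1=0$. Consequently,
\[
\iint_{s<t}[A_s,A_t]=\int_0^1[B_t-\bar R_t,A_t]\,dt=\int_0^1\Big([B_t,A_t]+[R_t,B_t]+[\bar R_t,R_t]\Big)dt.
\]
Since pull-backs commute with brackets, this gives
\[
\mathcal H(v)=Q(y)-\int_0^1p(0)\big([\bar R_t,R_t]\big)\,dt.
\]
By \eqref{bounds}, the maps $P_t^{\pm1}$ are bounded in $C^2$, and $\norm{R_t}_{C^1}\leq C|y(t)|$. So the last integral is at most $C_0\Lambda\norm{y}_{L^1}^2$ in absolute value. The elements $y\in S$ with $(\dot y,0)\in K$ form a space of dimension at least $k+1$, and we conclude by Step 1.
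\end{proof}

\section{A Substitute for the Palais--Smale Condition}

A priori, the form $\Omega_t$ has size $\Lambda$. The index bound reduces this to $\sqrt\Lambda$, for any bracket-generating family.

\begin{prop}\label{goh}
For all $t\in[0,1]$, we have
\[
|\Omega_t|+|\dot u(t)|\leq C\big(1+\sqrt\Lambda\big).
\]
\end{prop}

\begin{proof}
Let $\nu$ be the maximum of $\Omega_t(a,b)$ over $t\in[0,1]$ and unit vectors $a,b$. We may assume that $\nu>0$. Since $\Omega_t$ is antisymmetric, the maximum is attained at some $t_0$ by an orthonormal pair $(a,b)$.

Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$, and set
\[
\eta(s)=\chi(s/T)\Big(a\cos\frac s2+b\sin\frac s2\Big).
\]
If $T\geq1$ is a large enough absolute constant, then
\[
\int_0^T\Big(|\eta'|^2-\frac1\nu\,\Omega_{t_0}(\eta,\eta')\Big)ds=\frac1T\int_0^1\chi'^2-\frac T4\leq-2.
\]
Let $N=k+d+1$. If $\nu\leq NT$, the bound on $\Omega$ holds. Otherwise, choose an interval of length $NT/\nu$ in $[0,1]$ which contains $t_0$. Cut it into $N$ equal parts, with left ends $t_1,\dots,t_N$, and put $y_l(t)=\eta(\nu(t-t_l))$.

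By \eqref{hamilton} and \eqref{bounds} we have $|\dot\Omega_t|\leq C\Lambda$, so $|\Omega_t-\Omega_{t_0}|\leq C\Lambda/\nu$ on this interval. We also have
\[
\int|y_l||\dot y_l|\leq C,\qquad \int|y_l|^2+\int|y_l|\leq\frac C\nu.
\]
The $y_l$ have disjoint supports. For $y=\sum c_ly_l$, we therefore obtain
\[
Q(y)+C_0\Lambda\norm{y}_{L^1}^2\leq\Big(-2\nu+\frac{C\Lambda}{\nu}\Big)\sum_lc_l^2.
\]
Proposition \ref{second} now gives $\nu^2\leq C\Lambda$. Finally, $\dot u_i=p([f_u,f_i])+p([Z_t,f_i])$, and the last term is bounded by $C\sigma\Lambda\leq C$.
\end{proof}

\begin{cor}\label{steptwo}
Under \emph{(A)}, we have $\Lambda\leq C$.
\end{cor}

\begin{proof}
The fields $f_i$ and $[f_i,f_j]$ span $TM$, so $|p|\leq C(|u|+|\Omega_t|)$. Hence $\Lambda\leq C(1+\sqrt\Lambda)$.
\end{proof}

\section{Min-Max Construction of Critical Points with Entropy and Index Bounds}

We fix an admissible class $\alpha\in H_k(\X;\Z)$. None of the hypotheses (A), (B), (C) is used in this section. For $0<\sigma\leq\sigma'\leq1$ we have
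\[
(\sigma/\sigma')^2E_\sigma\leq E_{\sigma'}\leq E_\sigma\leq E_0.
\]
Thus $\beta$ is non-increasing on $[0,1]$ and continuous on $(0,1]$.

\begin{prop}\label{values}
We have $0<\beta(0)<\infty$, and $\beta(\sigma)\to\beta(0)$ as $\sigma\to0$.
\end{prop}

\begin{proof}
Clearly $\beta(0)\geq\beta(1)>0$. Two continuous families of curves in $\X$ are homotopic if their uniform distance is less than the injectivity radius of $g_1$. We apply this twice, using Lemma \ref{connect} with a small $\eps$.

First take any cycle in $\alpha$. Its curves are equicontinuous. For $N$ large, replace each curve $\gamma$ by the concatenation of the arcs of Lemma \ref{connect} which join $\gamma(l/N)$ to $\gamma((l+1)/N)$. The new cycle represents $\alpha$, and $E_0\leq(N\eps)^2/2$ on it. So $\beta(0)<\infty$.

Next take a cycle in $\alpha$ on which $E_\sigma\leq\beta(\sigma)+\eps$. For a curve $\gamma$ of this cycle, the minimal control $(u,w)$ in \eqref{norm} depends continuously on $\gamma$ in $L^2$. Let $\tilde\gamma$ be the trajectory of the control $u$ alone, starting from $\gamma(0)$. By Gronwall's lemma, it stays at distance $O(\sigma)$ from $\gamma$. If $\sigma$ is small in terms of $\eps$, we can join $\tilde\gamma(1)$ to $\gamma(1)$ by Lemma \ref{connect}. We run $\tilde\gamma$ on $[0,1-\eps]$ and the connecting arc on $[1-\eps,1]$. The new curve is at distance $O(\sigma+\sqrt\eps)$ from $\gamma$, so the new cycle represents $\alpha$. We obtain
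\[
\beta(\sigma)\leq\beta(0)\leq\frac{\beta(\sigma)+\eps}{1-\eps}+\frac\eps2,
\]
which proves the convergence.
\end{proof}

The entropy condition and the index bound must hold at the same critical point. For this reason we run the monotonicity argument on Morse functions in finite dimension.

\begin{theorem}\label{selection}
Let $0<b<1$ and $a=b^e$, where $e=\exp(1)$. There are $\sigma\in[a,b]$ and a critical point $\gamma\in\X$ of $E_\sigma$ such that
\[
E_\sigma(\gamma)=\beta(\sigma),\qquad\Ind(\gamma)\leq k,\qquad\sigma^2\int_0^1|p|^2dt\leq\frac{\beta(a)-\beta(b)}{\log\frac1\sigma}.
\]
In particular, there is a sequence satisfying \eqref{adapted}.
\end{theorem}

\begin{proof}
\textbf{Step 1}: broken geodesics.

Let $B=\beta(0)+2$. Take $N$ so large that $\sqrt{2B/N}$ is less than the injectivity radius of $g_\sigma$ for all $\sigma\in[a,b]$. Let $\mathcal P$ be the closed manifold of the points $x=(x_0,\dots,x_N)\in M^{N+1}$ which satisfy the boundary condition of $\X$, and put
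\[
G_\sigma(x)=\frac N2\sum_{l=1}^N\dist_{g_\sigma}(x_{l-1},x_l)^2.
\]
This function is continuous, and non-increasing in $\sigma$. It is smooth in $(\sigma,x)$ where it is less than $B$.

Let $\iota_\sigma:\{G_\sigma<B\}\to\X$ send $x$ to the broken $g_\sigma$-geodesic with vertices $x_l$. We recall the classical reduction (\cite[\S16]{Mi}, whose proof applies equally to loops). For $c\leq B$, the map $\iota_\sigma$ is a homotopy equivalence from $\{G_\sigma<c\}$ to $\{E_\sigma<c\}$. It identifies the critical points of the two functions and preserves their indices.

Since each piece of a broken geodesic is minimising, $\partial_\sigma G_\sigma(x)=(\partial_\sigma E_\sigma)(\iota_\sigma(x))$. Also, $\iota_\sigma$ is homotopic to the restriction of $\iota_b$, through the maps $\iota_\tau$ with $\sigma\leq\tau\leq b$.

Embed $\mathcal P$ in a Euclidean space. For a small vector $w$ in this space, define
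\[
G^w_\sigma(x)=G_\sigma(x)+\scal wx,\qquad \beta^w(\sigma)=\inf\big\{c\leq B-1:\alpha\in(\iota_b)_*H_k(\{G^w_\sigma<c\})\big\}.
\]
Then $\beta^0=\beta$, the function $\beta^w$ is non-increasing, and $\beta^w\to\beta$ uniformly on $[a,b]$ as $w\to0$.

\textbf{Step 2}: the derivative of the min-max value.

By the theorems of Sard and Fubini, for almost every $w$, the function $G^w_\sigma$ is a Morse function on $\{G_\sigma<B\}$ for almost every $\sigma$. Fix such a small $w$. Let $\sigma_0\in(a,b)$ be a parameter at which $G^w_{\sigma_0}$ is Morse and $\beta^w$ is differentiable.

For $\sigma$ near $\sigma_0$, the critical points of $G^w_\sigma$ with value at most $B-1$ lie on finitely many smooth branches of non-degenerate critical points. The level $c=\beta^w(\sigma)$ contains a critical point of index $k$. Indeed, otherwise
\[
H_k\big(\{G^w_\sigma<c+\delta\},\{G^w_\sigma<c-\delta\}\big)=0
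\]
for small $\delta>0$, which contradicts the definition of $c$.

Hence a single branch $x(\sigma)$ of index $k$ satisfies $G^w_\sigma(x(\sigma))=\beta^w(\sigma)$ along a sequence $\sigma\to\sigma_0$, $\sigma\neq\sigma_0$. Both sides are differentiable at $\sigma_0$, and $x(\sigma_0)$ is critical. Therefore
\[
G^w_{\sigma_0}(x(\sigma_0))=\beta^w(\sigma_0),\qquad (\partial_\sigma G)_{\sigma_0}(x(\sigma_0))=(\beta^w)'(\sigma_0).
\]

\textbf{Step 3}: the entropy condition.

By monotonicity and by the choice of $a$,
\[
\int_a^b-(\beta^w)'(\sigma)\,d\sigma\leq\beta^w(a)-\beta^w(b),\qquad\int_a^b\frac{d\sigma}{\sigma\log\frac1\sigma}=1.
\]
So we can choose $\sigma_0$ in Step 2 such that
\[
-\sigma_0\,(\beta^w)'(\sigma_0)\leq\frac{\beta^w(a)-\beta^w(b)}{\log\frac1{\sigma_0}}.
\]
Now let $w\to0$. Along a subsequence, $(\sigma_0,x(\sigma_0))$ converges to some $(\sigma,x)$, where $x$ is a critical point of $G_\sigma$ at the level $\beta(\sigma)$. Its index is at most $k$, by lower semi-continuity. By \eqref{energy}, the curve $\gamma=\iota_\sigma(x)$ has the required properties.

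For the last assertion, we let $b\to0$ and use Proposition \ref{values}.
\end{proof}

\section{Limiting Procedure}\label{seclimit}

\begin{theorem}\label{limit}
Let $\{\gamma_n\}$ satisfy \eqref{adapted}, and let $\Lambda_n=\max|p_n|$. After extraction of a subsequence, one of the following holds.
\begin{enumerate}
\item[\emph{(i)}] The sequence $\Lambda_n$ is bounded, and $p_n$ converges smoothly to an orbit of $H_0$ in the level $\{H_0=\beta(0)\}$. This orbit is periodic if $\X$ is the loop space.
\item[\emph{(ii)}] $\Lambda_n\to\infty$, and $\gamma_n$ converges uniformly to a Goh curve $\gamma\in\X$.
\end{enumerate}
Under \emph{(A)} or \emph{(B)}, case \emph{(ii)} does not occur. Under \emph{(C)}, in case \emph{(ii)} the convergence is strong in $W^{1,2}$, and $\gamma$ is a smooth geodesic with $E_0(\gamma)=\beta(0)$.
\end{theorem}

\begin{proof}
The results of the previous sections apply to each $\gamma_n$, with $\bar E=\beta(0)$. We denote by $u_n$ and $Q_n$ the corresponding controls and quadratic forms, and we set $L=\sqrt{2\beta(0)}$. The entropy condition and the last estimate in \eqref{bounds} give $\sigma_n\Lambda_n\to0$. By \eqref{energy},
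\begin{equation}\label{speed}
|u_n|\longrightarrow L>0\quad\text{uniformly on }[0,1].
\end{equation}

\textbf{Step 1}: weak convergence.

If $\Lambda_n$ is bounded, we may assume that $p_n(0)$ converges. As $H_{\sigma_n}\to H_0$ smoothly on compact sets, we are in case (i).

From now on we assume that $\Lambda_n\to\infty$. By Corollary \ref{steptwo}, this is impossible under (A). By Lemma \ref{first}, the curves $\lambda_n=p_n/\Lambda_n$ in $T^*M$ are uniformly Lipschitz, and $1/C\leq|\lambda_n|\leq1$. We may assume that $\lambda_n\to\lambda$ uniformly, and that $u_n\rightharpoonup\bar u$ weakly-$*$ in $L^\infty$. Let $\gamma$ be the projection of $\lambda$.

The equations of Lemma \ref{first} are linear in the control, and $Z_t\to0$. Hence $\dot\gamma=f_{\bar u}(\gamma)$, and \eqref{adjoint} holds with the control $\bar u$. Moreover $\lambda_n(f_i)=O(\Lambda_n^{-1})$, and Proposition \ref{goh} gives $\lambda_n([f_i,f_j])=O(\Lambda_n^{-1/2})$. So $\lambda$ annihilates $\D^2$, and we are in case (ii).

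\textbf{Step 2}: the index bound in the limit.

At this stage the controls could oscillate, and $\gamma$ could be constant. We shall exclude this by means of the following lemma.

\begin{lemma}\label{local}
Let $I\subset(0,1)$ be an open interval. Let $\xi_n:I\to\R^m$ be smooth and uniformly bounded, and let $\varphi_n\rightharpoonup\varphi$ weakly-$*$ in $L^\infty(I)$. Assume that there are numbers $\delta_n\to0$ such that
\[
\frac1{\Lambda_n}Q_n(\chi\xi_n)\leq\int_I\chi^2\varphi_n\,dt+\delta_n\norm\chi_{C^1}^2\qquad\text{for all }\chi\in C_c^\infty(I).
\]
Then $\varphi\geq0$ almost everywhere.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{local}]
Suppose that $\varphi(t_0)<0$ at a Lebesgue point $t_0$. Fix a subspace $S_0\subset C_c^\infty(-1,1)$ of dimension $k+d+1$. For $\chi_0\in S_0$, put $\chi(t)=\chi_0((t-t_0)/\tau)$. As $\tau\to0$, we have
\[
\int_I\chi^2\varphi=\tau\varphi(t_0)+o(\tau),\qquad\sup_n\norm{\chi\xi_n}_{L^1}^2=O(\tau^2),
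\]
uniformly for $\norm{\chi_0}_{L^2}=1$. If we fix $\tau$ small and then take $n$ large, we get
\[
Q_n(\chi\xi_n)+C_0\Lambda_n\norm{\chi\xi_n}^2_{L^1}<0\qquad\text{for all }\chi_0\neq0.
\]
In particular $\chi_0\mapsto\chi\xi_n$ is injective. This contradicts Proposition \ref{second}.
\end{proof}

In the computations below we omit the index $n$ from $u_n$, $p_n$, $\Lambda_n$ and $Q_n$. In an integral formula, $o(\Lambda)$ stands for a term bounded by $\delta_n\Lambda\norm{\chi}^2_{C^1}$, with $\delta_n\to0$. By \eqref{bounds}, replacing $F_t$ by $f_u$ in \eqref{hamilton} or in \eqref{defQ} produces an error $o(\Lambda)$.

\textbf{Step 3}: medium-fat distributions.

Assume (B). Differentiating $\lambda([f_i,f_j])=0$, we get $\lambda([f_{\bar u},[f_i,f_j]])=0$ a.e., for all $i$ and $j$. Since $\lambda\neq0$, hypothesis (B) forces $f_{\bar u}(\gamma)=0$ a.e.

Let $\mathcal N_x\subset\R^m$ be the kernel of $a\mapsto f_a(x)$. It depends continuously on $x$, because the rank is constant. By the definition of $u_n$, we have $u_n(t)\perp\mathcal N_{\gamma_n(t)}$. Hence $\bar u(t)\perp\mathcal N_{\gamma(t)}$, and so $\bar u=0$.

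For $a,b,c\in\R^m$, write $\mathcal T(a;b,c)=p([f_a,[f_b,f_c]])$. Fix a vector $e_i$ of the canonical basis of $\R^m$, and define $z=z_n^i:[0,1]\to\R^m$ by
\[
\scal zb=\Lambda^{-1}\,\mathcal T(e_i;u,b)\qquad\text{for all }b\in\R^m.
\]
Then $|z|\leq C$. By Proposition \ref{goh}, $|\dot z|+|\Omega|\leq C\sqrt\Lambda$. For $0<\eps<1$, we test $Q$ with $y=\chi\,(e_i-\eps z)$. The three terms of $Q(y)$ satisfy
\begin{align*}
\int|\dot y|^2&\leq C\eps^2\Lambda\int\chi^2+o(\Lambda),\\
-\int\Omega(y,\dot y)&=\eps\int\chi^2\,\Omega(e_i,\dot z)-\eps^2\int\chi^2\,\Omega(z,\dot z)\\
&\leq-\eps\int\chi^2\,\mathcal T(u;e_i,z)+C\eps^2\Lambda\int\chi^2+o(\Lambda),\\
\int p([f_y,[F_t,f_y]])&\leq\int\chi^2\Big(\mathcal T(e_i;u,e_i)-\eps\mathcal T(e_i;u,z)-\eps\mathcal T(z;u,e_i)+C\eps^2\Lambda\Big)+o(\Lambda).
\end{align*}
In the second estimate we integrated by parts and used $\dot\Omega=\mathcal T(u;\cdot,\cdot)+o(\Lambda)$. The Jacobi identity gives
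\[
\mathcal T(u;e_i,z)+\mathcal T(z;u,e_i)=\mathcal T(e_i;u,z)=\Lambda|z|^2.
\]
Therefore Lemma \ref{local} applies with
\[
\varphi_n=\lambda_n\big([f_i,[f_{u_n},f_i]]\big)-2\eps|z_n^i|^2+C\eps^2.
\]
The first term tends weakly to zero, because $\bar u=0$. So every weak-$*$ limit of $|z_n^i|^2$ is at most $C\eps$. As $\eps$ is arbitrary, $z_n^i\to0$ in $L^2$ for every $i$.

We can thus choose times $t_n$ such that $z_n^i(t_n)\to0$ for all $i$. Let $(\lambda_*,u_*)$ be a limit point of $(\lambda_n(t_n),u_n(t_n))$, and let $x$ be the base point of $\lambda_*$. The covector $\lambda_*$ is non-zero. It annihilates $\D_x^2$ and all the vectors $[f_i,[f_{u_*},f_j]](x)$. By the Jacobi identity, it also annihilates all the vectors $[f_{u_*},[f_i,f_j]](x)$. On the other hand, $u_*\perp\mathcal N_x$, and $|u_*|=L$ by \eqref{speed}. So $f_{u_*}(x)\neq0$, which contradicts (B).

\textbf{Step 4}: distributions of rank two.

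Assume (C). Fix a time $t_*$ and a local orthonormal frame $(X_1,X_2)$ of $\D$ near $\gamma(t_*)$. If $\X$ is the loop space, we shift the time so that $0<t_*<1$. Choose smooth functions with $\rho_1^2+\rho_2^2=1$, where $\rho_1$ is supported in the domain of the frame and is equal to $1$ near $\gamma(t_*)$. The family
\[
(\rho_1X_1,\rho_1X_2,\rho_2f_1,\dots,\rho_2f_m)
\]
has the same Hamiltonian $H_0$. Using it changes neither $\gamma_n$ nor $p_n$, and all the preceding estimates hold for it.

We may therefore assume that, near $\gamma(t_*)$, the pair $(f_1,f_2)$ is an orthonormal frame and the other $f_i$ vanish. We work on a small interval $I$ around $t_*$, with $n$ large, and we regard $u$ and $y$ as vectors of $\R^2$. Let $J(a_1,a_2)=(-a_2,a_1)$, and put
\[
\omega=p([f_1,f_2]),\qquad h=\Big(p([f_1,[f_1,f_2]]),\;p([f_2,[f_1,f_2]])\Big).
\]
Then
\[
\Omega(a,b)=\omega\scal{Ja}b,\qquad p([f_y,[f_u,f_y]])=\scal hy\scal{Ju}y.
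\]
Lemma \ref{first} and Proposition \ref{goh} give
\begin{equation}\label{pendulum}
\dot u=\omega Ju+O(1),\qquad\dot\omega=\scal hu+o(\Lambda),\qquad|\dot h|\leq C\Lambda,\qquad|\omega|\leq C\sqrt\Lambda.
\end{equation}
Since $\lambda\neq0$ annihilates $\D^2$, and $\D^3=TM$, we have $|h|\geq\Lambda/C$. So the unit vector
\[
v=v_n=-\frac{Jh}{|h|}
\]
has bounded derivative. We write $u=av+bJv$, and note that $h=|h|Jv$. Then \eqref{pendulum} gives
\[
\dot b=\omega a+O(1),\qquad \dot\omega=|h|b+o(\Lambda).
\]

We test $Q$ with $y=\chi\xi$, where
\[
\xi=J(u-Lv).
\]
We have $\dot\xi=-\omega u+O(1)$ and $J\xi=-(u-Lv)$. Hence
\[
|\dot\xi|^2-\Omega(\xi,\dot\xi)=\omega^2|u|^2-\omega^2\big(|u|^2-La\big)+o(\Lambda)=L\omega\dot b+o(\Lambda).
\]
The terms which contain $\dot\chi$ are $o(\Lambda)$. After an integration by parts, we obtain
\[
\int\Big(|\dot y|^2-\Omega(y,\dot y)\Big)=-L\int\chi^2|h|\,b^2+o(\Lambda).
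\]
For the last term of $Q$, we use \eqref{speed} to write
\[
\scal h\xi\scal{Ju}\xi=|h|(a-L)\big(|u|^2-La\big)=-L|h|(a-L)^2+o(\Lambda).
\]
Adding up, we arrive at the identity
\begin{equation}\label{identity}
Q(\chi\xi)=-L\int\chi^2\,|h|\,|u-Lv|^2\,dt+o(\Lambda).
\end{equation}
We apply Lemma \ref{local} on the interior of $I$. It shows that every weak-$*$ limit of the non-negative functions $\Lambda^{-1}|h||u-Lv|^2$ vanishes. Hence $u_n-Lv_n\to0$ in $L^2(I)$.

The vector $v_n$ is the value at $\lambda_n$ of a smooth function $\mathbf v$, defined on the open subset $\{h\neq0\}$ of $T^*M$. Therefore $u_n\to L\mathbf v(\lambda)$ strongly in $L^2(I)$. With this control, \eqref{adjoint} is a smooth ordinary differential equation for $\lambda$. So $\lambda$ and $\gamma$ are smooth on $I$, and $\gamma$ has speed $L$.

As $t_*$ is arbitrary, $\gamma_n\to\gamma$ strongly in $W^{1,2}$, and $E_0(\gamma)=L^2/2=\beta(0)$. In the case of loops, $\gamma$ and $\lambda$ are smooth on $\R/\Z$. Finally, $\lambda$ never annihilates $\D^3=TM$, so $\gamma$ is a geodesic by Theorem \ref{liusussmann}.
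\end{proof}

\begin{rem}
Step 1 holds for every bracket-generating family. Together with Proposition \ref{classes} below, it shows that two points of a compact sub-Riemannian manifold which are not joined by a Goh curve are joined by normal geodesics of arbitrarily large length. The entropy condition is used only in Steps 3 and 4, through \eqref{speed}.
\end{rem}

\section{Construction of Admissible Classes}

Admissibility involves only the Riemannian metric $g_1$, so the classical arguments of \cite{LF} and \cite{Se} apply.

\begin{prop}\label{classes}
If $\X$ is the loop space, there is an admissible class of degree $k\leq d-1$. If $\X$ is a path space, there are admissible classes for which $\beta(1)$, and hence $\beta(0)$, is arbitrarily large.
\end{prop}

\begin{proof}
Let $\X$ be the loop space. For small $c>0$, the set $\{E_1<c\}$ can be deformed into the set of constant loops. So it is enough to find a class which does not come from $H_*(M)$. If $\pi_1(M)\neq0$, we take the class in degree zero of a non-contractible loop.

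Otherwise, let $k\geq1$ be the least integer with $\pi_{k+1}(M)\neq0$. By the Hurewicz theorem, $k+1\leq d$ and $H_k(M)=0$. The evaluation fibration $\X\to M$ has a section, so $\X$ is $(k-1)$-connected and $\pi_k(\X)\simeq\pi_{k+1}(M)$. By the Hurewicz theorem again, $H_k(\X)\neq0$.

Now let $\X$ be a path space. The group $H_*(\X;\Z)$ is not finitely generated. If $\pi_1(M)$ is infinite, this is seen in degree zero. If $\pi_1(M)$ is finite, it follows from Serre's theorem \cite{Se}: the based loop space of a closed simply connected manifold of positive dimension has non-zero homology in infinitely many degrees. On the other hand, the sublevel set of $E_1$ at a regular value $c$ has the homotopy type of a finite complex (\cite[\S16]{Mi}). Hence some homogeneous class does not come from this sublevel set. For this class $\beta(1)\geq c$, and $c$ can be taken arbitrarily large.
\end{proof}

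\section{A Counter-example to Normality}

We prove Proposition \ref{counter}. The example is a periodic version of the abnormal minimisers of Montgomery \cite{Mo1} and of Liu and Sussmann \cite{LS}.

\begin{proof}[Proof of Proposition \ref{counter}]
On $T^3=(\R/2\pi\Z)^3$, with coordinates $(x,y,z)$, let $\eps=1/100$ and
\[
f_1=\frac{\partial_x+(1-\cos y)\partial_z}{1+\eps\sin y},\qquad f_2=\frac{\partial_y}{1+\eps\sin y}.
\]
The bracket $[f_1,f_2]$ is transverse to $\D$ where $\sin y\neq0$, and $[f_2,[f_1,f_2]]$ is transverse to $\D$ where $\sin y=0$. So (C) holds. Let $\alpha\in H_0(\X)$ be the class of the loop $t\mapsto(2\pi t,0,0)$. This loop is horizontal and not contractible, and its length is $2\pi$.

Consider any horizontal loop in the same free homotopy class. Let $ds$ be the Euclidean arc length of its projection $(x,y)$, and let $\ell\geq2\pi$ be the length of this projection. Let $r\leq\pi$ be the maximum of $\dist(y,2\pi\Z)$ on the loop, and assume that $r>0$.

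We have $\int dx=2\pi$ and $\int(1-\cos y)\,dx=\int dz=0$. Moreover, $\dist(y,2\pi\Z)\geq r/2$ on an arc of length $r$. Hence
\[
\frac{r^3}{2\pi^2}\leq\int(1-\cos y)\,ds=\int(1-\cos y)(ds-dx)\leq\frac{r^2}2(\ell-2\pi).
\]
The sub-Riemannian length of the loop is therefore
\[
\int(1+\eps\sin y)\,ds\geq(1-\eps r)\Big(2\pi+\frac r{\pi^2}\Big)>2\pi.
\]
The geodesic given by Theorem \ref{minmax} has length at most $2\pi$, so it lies in $\{y=0\}$.

On this set, $[f_1,f_2]=\eps f_1$. An orbit of $H_0$ above the geodesic would satisfy $u_2\equiv0$ and $u_1\neq0$. But then
\[
0=\dot u_2=u_1\,p([f_1,f_2])=\eps u_1^2,
\]
which is absurd. So the geodesic is not normal. For the same reason, no subsequence can be in case (i) of Theorem \ref{limit}, and $\Lambda_n\to\infty$.
\end{proof}

\begin{thebibliography}{MNS19}

\bibitem[ABB20]{ABB} A. Agrachev, D. Barilari and U. Boscain. \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}. Cambridge University Press, 2020.

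\bibitem[ABL17]{ABL} A. Agrachev, F. Boarotto and A. Lerario. Homotopically invisible singular curves. \emph{Calc. Var. Partial Differential Equations} 56, 2017.

\bibitem[AL09]{AL} A. Agrachev and P. Lee. Optimal transportation under nonholonomic constraints. \emph{Trans. Amer. Math. Soc.} 361, 2009.

\bibitem[AS96]{AS1} A. Agrachev and A. Sarychev. Abnormal sub-Riemannian geodesics: Morse index and rigidity. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 13, 1996.

\bibitem[AS99]{AS2} A. Agrachev and A. Sarychev. Sub-Riemannian metrics: minimality of abnormal geodesics versus subanalyticity. \emph{ESAIM Control Optim. Calc. Var.} 4, 1999.

\bibitem[BT98]{BT} A. Bahri and I. A. Taimanov. Periodic orbits in magnetic fields and Ricci curvature of Lagrangian systems. \emph{Trans. Amer. Math. Soc.} 350, 1998.

\bibitem[Bir17]{Bi} G. D. Birkhoff. Dynamical systems with two degrees of freedom. \emph{Trans. Amer. Math. Soc.} 18, 1917.

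\bibitem[BL17]{BL} F. Boarotto and A. Lerario. Homotopy properties of horizontal path spaces and a theorem of Serre in subriemannian geometry. \emph{Comm. Anal. Geom.} 25, 2017.

\bibitem[Ge93]{Ge} Z. Ge. Horizontal path spaces and Carnot--Carath\'eodory metrics. \emph{Pacific J. Math.} 161, 1993.

\bibitem[LM19]{LM} A. Lerario and A. Mondino. Homotopy properties of horizontal loop spaces and applications to closed sub-Riemannian geodesics. \emph{Trans. Amer. Math. Soc. Ser. B} 6, 2019.

\bibitem[LS95]{LS} W. Liu and H. J. Sussmann. Shortest paths for sub-Riemannian metrics on rank-two distributions. \emph{Mem. Amer. Math. Soc.} 118(564), 1995.

\bibitem[LF51]{LF} L. A. Lyusternik and A. I. Fet. Variational problems on closed manifolds. \emph{Dokl. Akad. Nauk SSSR} 81, 1951.

\bibitem[MNS19]{MNS} F. C. Marques, A. Neves and A. Song. Equidistribution of minimal hypersurfaces for generic metrics. \emph{Invent. Math.} 216, 2019.

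\bibitem[MR16]{MR} A. Michelat and T. Rivi\`ere. A viscosity method for the min-max construction of closed geodesics. \emph{ESAIM Control Optim. Calc. Var.} 22, 2016.

\bibitem[Mil63]{Mi} J. Milnor. \emph{Morse Theory}. Princeton University Press, 1963.

\bibitem[Mon94]{Mo1} R. Montgomery. Abnormal minimizers. \emph{SIAM J. Control Optim.} 32, 1994.

\bibitem[Mon02]{Mo2} R. Montgomery. \emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications}. American Mathematical Society, 2002.

\bibitem[RR26]{RR} L. Rizzi and G. Rovelli. Topology and regularity of small sub-Riemannian balls under an index condition. arXiv:2610.38962, 2026.

\bibitem[Sar91]{Sa} A. V. Sarychev. On homotopy properties of the space of trajectories of a completely nonholonomic differential system. \emph{Soviet Math. Dokl.} 42, 1991.

\bibitem[Ser51]{Se} J.-P. Serre. Homologie singuli\`ere des espaces fibr\'es. Applications. \emph{Ann. of Math.} 54, 1951.

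\bibitem[Str88]{St} M. Struwe. The existence of surfaces of constant mean curvature with free boundaries. \emph{Acta Math.} 160, 1988.

\end{thebibliography}

\end{document}
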